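# The Cost of Making Population Protocols Robust

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a population protocol [Angluin et al., 2006], anonymous finite-state agents meet in pairs and must agree on whether their input satisfies a predicate. A protocol is robust [Lossin et al., 2024] if crashes during the execution do no more harm than the same number of crashes before it starts. Czerner et al. [2026] proved that robustness can increase the number of states doubly exponentially, and asked for its exact cost. We show that the cost is doubly exponential: every predicate with an $n$-state protocol has a robust protocol with $2^{2^{O(n\log n)}}$ states, against a lower bound of $2^{2^{\Omega(n)}}$. For quantifier-free Presburger formulas of length $\kappa$ with a fixed number of variables, we obtain the tight bound $2^{\Theta(\kappa)}$. The main tool is a pruning theorem for histories of observations, similar in spirit to the one that Esparza et al. [2021] developed for verification.

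## 1 Introduction

Population protocols model large collections of simple devices or molecules [3]. Each agent starts in a state that represents its input, and agents change their states when two of them meet. Under a fairness assumption, all agents must eventually settle on the value of a predicate of the input. Angluin et al. proved that the predicates decidable in this way are those of Presburger arithmetic [4].

The usual protocols are fragile, because they let one agent collect information on behalf of many others. Delporte-Gallet et al. showed how to tolerate a number of crashes that is fixed in advance [9]. Lossin et al. removed this restriction and introduced *robust* protocols [12]. In the formulation of [7], a robust protocol that suffers $k$ crashes must return the correct answer for some input obtained by deleting at most $k$ agents. No protocol can promise more, since agents may crash before their first interaction. Robust protocols were constructed for threshold and modulo predicates in [12], and for monadic predicates in [7].

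Robustness is expensive. For some $k\ge 2^{2^n}$ the predicate $x\ge k$ has a protocol with $O(n)$ states [6], but every robust protocol for it has at least $k$ states [7]. Czerner et al. conclude that the cost of robustness is at least doubly exponential, and pose the problem of determining it [7]. The constructions of [7, 12] give no upper bound for general predicates. They can also be large in simple cases: the protocol of [7] for $x \bmod m$ has more than $m^{m^2}$ states.

In this paper we show that two exponentials suffice. Let $\mathrm{cost}(n)$ be the least number $s$ such that every predicate with a protocol of at most $n$ states has a robust protocol of at most $s$ states.

**Theorem 1.1.** $\;2^{2^{\Omega(n)}}\le \mathrm{cost}(n)\le 2^{2^{O(n\log n)}}$.

**Theorem 1.2.** Every quantifier-free Presburger formula of length $\kappa$ in $d\le\kappa$ variables, with numbers written in binary, has a robust protocol with $2^{O(\kappa d^4)}$ states. For every fixed $d$, the worst case is $2^{\Theta(\kappa)}$.

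The lower bounds come from [6, 7], and our contribution is the upper bounds. A factor $\log n$ remains open in the top exponent of Theorem 1.1. The upper bounds imply in particular that $\mathrm{cost}(n)$ is finite, which is the existence question of [12]. Table 1 summarizes the results.

| Given | Lower bound | Upper bound in [7, 12] | This paper |
|---|---|---|---|
| Protocol with $n$ states | $2^{2^{\Omega(n)}}$ | none | $2^{2^{O(n\log n)}}$ |
| Formula of length $\kappa$, $d$ variables | $2^{\Omega(\kappa)}$ | atomic and monadic formulas only | $2^{O(\kappa d^4)}$ |
| The function $x\bmod m$ | $m$ | $m^{O(m^2)}$ | $m^{O(1)}$ |

*Table 1: Number of states of robust protocols.*

Our main tool resembles an idea of Esparza, Jaax, Raskin and Weil-Kennedy [10]. They split an execution of anonymous agents into individual trajectories. When agents only observe one another, a few trajectories, chosen according to the times at which they visit states, justify all observations, and the others can be pruned. They use this to verify protocols. We use a similar argument to design them.

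We let agents simulate a finite automaton by observing one another. We then prune the history of these observations to one piece of trajectory per letter, in such a way that all retained pieces are present at the same moment. So an agent never needs to store what it has seen. It stores only a state of the automaton, and this saves an exponential.

Section 2 fixes the model and Section 3 recalls the lower bound. Section 4 proves the Pruning and Snapshot Theorems. Section 5 shows that functions computed by small protocols have small periods. Section 6 combines these results into the upper bounds, and Section 7 discusses related work. The appendix shows that the upper bounds also hold with deterministic transitions.

## 2 Protocols and Crashes

### 2.1 Multisets and cones

A multiset over a finite set $E$ is a vector $C\in\mathbb N^E$. Its size is $|C|=\sum_q C(q)$, and it *populates* $q$ if $C(q)>0$. We write $e_q$ for a unit vector and $C|_X$ for the restriction of $C$ to $X\subseteq E$. Comparisons and ceilings are componentwise, and $C\wedge B$ is the vector with entries $\min(C(q),B)$.

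Let $\mathcal L_A$ be the set of linear forms with integer coefficients in $[-A,A]$. We need two standard consequences of Farkas' lemma, Carathéodory's theorem and Cramer's rule [14].

**Fact 2.1.** Let $k\le n$, let $\Gamma\subseteq\mathbb Z^k$ have entries in $[-a,a]$ with $a\geq 1$, and let $A=(na)^n$. For every $u\in\mathbb N^k$, one of the following holds:

1. $Nu=\sum_i\mu_i g_i$ for at most $n$ vectors $g_i\in\Gamma$ and integers $1\le N\le A$ and $0\le\mu_i\le A|u|$.
2. Some $\ell\in\mathcal L_A$ is nonnegative on $\Gamma$ and negative on $u$.

**Fact 2.2.** Let $A\ge1$. Every $w\in\mathbb N^d$ can be written as $\sum_i\alpha_ip_i$ with real $\alpha_i>0$ and linearly independent $p_i\in\mathbb N^d$ of size at most $(dA)^d$, such that each $\ell\in\mathcal L_A$ is nonnegative on all the $p_i$ or nonpositive on all of them.

For Fact 2.2, choose the $p_i$ on extreme rays of the cone defined by the inequalities $\ell\ge 0$, for all $\ell\in\mathcal L_A$ with $\ell(w)\ge0$.

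### 2.2 Protocols

A *protocol* is a tuple $(Q,\delta,I,o)$ with a finite set $Q$ of states, transitions $\delta\subseteq Q^2\times Q^2$, input states $I\subseteq Q$, and an output map $o\colon Q\to Y$. Throughout, $d=|I|$.

A *configuration* is a multiset over $Q$, and an *input* is a nonzero $x\in\mathbb N^I$. A *step* $C\to C'$ either leaves $C$ unchanged or replaces two agents in states $p,q$ by agents in states $p',q'$, where $((p,q),(p',q'))\in\delta$. We write $\to^*$ for reachability. Note that $C\to^*C'$ implies $C+D\to^*C'+D$.

A configuration is *$y$-stable* if all configurations reachable from it populate only states with output $y$. An infinite execution is *fair* if, whenever $C$ occurs infinitely often and $C\to^*C'$, so does $C'$. The protocol *computes* $f$ if every fair execution from an input $x$ reaches an $f(x)$-stable configuration.

Every finite execution extends to a fair one. So if the protocol computes $f$, then every configuration reachable from $x$ can reach a stable one, and every $y$-stable configuration reachable from $x$ has $y=f(x)$.

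### 2.3 Robustness

A *crash* deletes one agent from the current configuration. An execution with crashes interleaves steps and crashes arbitrarily. Fairness is defined as above.

**Definition 2.3 ([7]).** A protocol computing $f$ is *robust* if the following holds for every input $x$ and every $k<|x|$. Each fair execution from $x$ with $k$ crashes reaches an $f(x')$-stable configuration, for some $x'\le x$ with $|x'|\ge|x|-k$.

For predicates, this implies robustness in the original sense of [12].

## 3 Lower Bound for Robust Protocols

The following result is due to Czerner et al. [7]. Their transitions are deterministic and ours need not be, so we include a proof.

**Proposition 3.1.** For $k\ge 2$, every robust protocol for $x\ge k$ has at least $k$ states.

*Proof.* Delete the states that no execution populates. Sums of reachable configurations are reachable, so every nonzero configuration can now be obtained from some input by steps and crashes. By robustness, every configuration with $k$ agents can reach a $1$-stable one.

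Say that $Z$ is *confined* to a set $S$ if all configurations reachable from $Z$ populate only states of $S$. We claim that if all states of $S$ have output $0$, then every $Z$ confined to $S$ satisfies $|Z|\le|S|$. This is clear for $S=\emptyset$, and we use induction on $|S|$.

Suppose that $|Z|>|S|$, and let $p,p'\in S$. By induction $Z$ is not confined to $S\setminus\{p\}$, so it can put an agent in $p$. The other agents, at least $|S|$ of them, can put an agent in $p'$ for the same reason. Hence all transitions from $(p,p')$ stay in $S$. Since $p,p'$ were arbitrary, $k\cdot e_p$ is confined to $S$. This contradicts the first paragraph and proves the claim.

The input $k-1$ reaches a $0$-stable configuration, so at least $k-1$ states have output $0$. Some further state has output $1$. ∎

Czerner [6] proves that for every $n$ there is a protocol with $O(n)$ states for $x\ge k$, for some $k\ge2^{2^n}$. With Proposition 3.1 this gives the lower bound of Theorem 1.1. The formula $x\ge k$ has length $O(\log k)$, which gives the lower bound of Theorem 1.2.

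## 4 Observing a Population: The Pruning and Snapshot Theorems

We reduce the design of robust protocols to a problem without crashes or fairness. It will suffice to give a *base protocol* $(Q,\delta,I)$, which has no outputs, and an automaton that reads its configurations.

### 4.1 Readers

**Definition 4.1.** A *reader* is a nondeterministic automaton over the alphabet $Q$, with a finite set $H$ of states, all reachable from the initial state $h_0$, such that:

- each state $h$ has a *depth* $\mathrm{dp}(h)$, where $\mathrm{dp}(h_0)=0$ and every transition increases the depth by one;
- each accepting state $h$ has positive depth and no outgoing transitions, and carries a value $\mathrm{out}(h)\in Y$ and a set $\mathrm{bulk}(h)\subseteq Q$.

A configuration $W$ is *accepted at $h$* if $W=e_{q_1}+\dots+e_{q_m}+W'$, where the word $q_1\cdots q_m$ leads from $h_0$ to the accepting state $h$, and $W'$ populates only states of $\mathrm{bulk}(h)$.

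So a reader inspects boundedly many agents individually. Of all the others it knows only that their states lie in a given set.

**Theorem 4.2 (Snapshot).** Suppose that a base protocol, a reader and a function $f$ satisfy the following conditions.

- *Progress.* Every configuration with at least two agents can reach an accepted configuration.
- *Soundness.* If $x$ is an input, $x\to^*C\ge W$, and $W$ is accepted at $h$, then $\mathrm{out}(h)=f(x')$ for some $x'\le x$ with $|x'|\ge|W|$.

Then $f$ has a robust protocol with at most $d\,|Q|\,|H|^2$ states.

We first define this protocol, then prune its histories, and finally prove the theorem.

### 4.2 The snapshot protocol

**States.** A state is a tuple $(s,q,h,\pi)$. Here $s\in I$ is the agent's input, $q\in Q$ its *base state*, $h\in H$ its *reader state*, and $\pi\in\{0,\dots,\mathrm{dp}(h)\}$ its *position*. We identify the input state $s$ with $(s,s,h_0,0)$. The output is $\mathrm{out}(h)$ if $h$ is accepting, and $f(e_s)$ otherwise.

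An agent is *settled* if $h$ is accepting and either $\pi>0$ or $q\in\mathrm{bulk}(h)$. Two agents *agree* if both are settled, they have the same reader state, and they do not have the same positive position.

**Transitions.** Either of two interacting agents may act as the first one.

- *Restart.* If the agents do not agree, the first sets $(h,\pi):=(h_0,0)$.
- *Move.* If both have reader state $h_0$, they apply a transition of $\delta$ to their base states.
- *Enrol.* If the first has $\pi=0$, and $h\xrightarrow{q}h'$ for its own $q$ and $h$, it sets $(h,\pi):=(h',\mathrm{dp}(h'))$.
- *Observe.* Suppose the second agent has base state $q'$, reader state $h'$ and position $\mathrm{dp}(h')>0$. If the first has a reader state $h$ with $h\xrightarrow{q'}h'$, it sets $h:=h'$.

Except in Move, the second agent does not change. Call a configuration with at least two agents *final* if any two of its agents agree. A final configuration enables none of the four transitions, and so it is stable.

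**Lemma 4.3.** If Progress holds, every configuration with at least two agents can reach a final one.

*Proof.* If the configuration is not final, some agent can restart. It then agrees with nobody, so all others can restart by meeting it. Using Move, bring the base states to an accepted configuration, with accepting path $h_0\xrightarrow{q_1}\cdots\xrightarrow{q_m}h_m$.

Choose distinct agents $a_1,\dots,a_m$ with base states $q_1,\dots,q_m$ such that all other agents have base states in $\mathrm{bulk}(h_m)$. For $i=1,\dots,m$, let $a_i$ enrol and move to $h_i$, and then let every other agent observe $a_i$. The result is final. ∎

### 4.3 Pruning

Fix an execution with crashes. As in [10], assign identities to the agents, so that each follows a trajectory. Cut the trajectory of an agent at every step in which it restarts or takes part in a Move, and end it if the agent crashes. We call the pieces *episodes* and view them as intervals of time.

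During an episode $e$ the base state is constant, and the agent enrols at most once. The reader state is $h_0$ at time $\mathrm{start}(e)$, and every change increases its depth by one.

**Example 4.4.** An agent may be observed in base state $q$, then move to $q'$, be observed again, and crash. A naive observer would count it twice. Here, before it can enrol at position 2, the agent must reach depth 1 again in its new episode. For this it has to observe a different agent.

**Theorem 4.5 (Pruning).** Suppose an episode $e$ has reader state $h$ at time $t$, and let $m=\mathrm{dp}(h)$. There are a time $t^*$ with $\mathrm{start}(e)\le t^*\le t$ and episodes $e_1,\dots,e_m$ such that:

1. every $e_i$ contains $t^*$;
2. $e_i$ enrols at position $i$ at some time;
3. the base states of $e_1,\dots,e_m$ form a word leading from $h_0$ to $h$.

In particular, $e_1,\dots,e_m$ belong to $m$ different agents.

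*Proof.* We use induction on $m$. For $m=0$ take $t^*=t$. For $m>0$, let $e$ enter $h$ in the step from time $\tau$ to $\tau+1\le t$. Its reader state at time $\tau$ has depth $m-1$.

If this step is an enrolment, apply the induction hypothesis to $e$ at time $\tau$, and put $e_m=e$.

Otherwise $e$ observes an episode $e'$, with some base state $q'$, that has reader state $h$ and position $m$ at time $\tau$. So $e'$ entered $h$ by enrolling, in a step that began at some time $\tau'<\tau$. Both the reader state of $e$ at $\tau$ and that of $e'$ at $\tau'$ have depth $m-1$ and a $q'$-transition to $h$. We keep the witnesses of whichever episode started later:

- if $\mathrm{start}(e)\ge\mathrm{start}(e')$, we apply the induction hypothesis to $e$ at time $\tau$;
- otherwise, we apply it to $e'$ at time $\tau'$.

In both cases we obtain $e_1,\dots,e_{m-1}$ and a time $t^*$ with
$$\max(\mathrm{start}(e),\mathrm{start}(e'))\le t^*\le\tau .$$
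Since $e'$ contains $\tau$, it also contains $t^*$. Putting $e_m=e'$ gives (1)–(3).

By (2) the episodes are distinct. Distinct episodes that contain a common time belong to different agents. ∎

*Proof of Theorem 4.2.* Consider a fair execution from $x$ with $k<|x|$ crashes. Count each crashed agent with its last base state. Then at every time the base states of all $|x|$ agents form a configuration reachable from $x$ in the base protocol.

Suppose first that at least two agents survive. By Lemma 4.3 and fairness, the execution reaches a final configuration after the last crash. Let $h$ be the common reader state, and let $m=\mathrm{dp}(h)$. Among the last episodes of the survivors, choose one that starts latest, and apply Theorem 4.5 to it. The resulting time $t^*$ lies in the last episode of *every* survivor.

Let $W$ consist of the base states at time $t^*$ of two groups: the agents of $e_1,\dots,e_m$, and the survivors whose final position is $0$. The groups are disjoint, because the last episodes of the second group never enrol. The agents of the second group are settled, so their base states lie in $\mathrm{bulk}(h)$. Hence $W$ is accepted at $h$.

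The remaining survivors have distinct positions in $\{1,\dots,m\}$, so there are at most $m$ of them. Therefore $|W|\ge|x|-k$. By Soundness, $\mathrm{out}(h)$ is a value allowed by Definition 2.3.

Now suppose that one agent survives. Its state never changes after the last crash, and $f(x')$ is allowed for every nonzero $x'\le x$. If its reader state is not accepting, it outputs $f(e_s)$, which is allowed. Otherwise, apply Soundness to the nonempty word given by Theorem 4.5.

The case $k=0$ shows that the protocol computes $f$. ∎

## 5 Functions of Small Protocols: The Regularity Theorem

A reader can count the bulk agents only up to a threshold, and in Section 6 it will also learn their number modulo a period. We now isolate the property of $f$ that makes this information sufficient.

For $x,p\in\mathbb N^I$, say that $x$ is *$(A,B)$-aligned* with $p$ if
$$\ell(p)>0\ \Longrightarrow\ \ell(x)>B\qquad\text{for all }\ell\in\mathcal L_A .$$
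Taking coordinate forms shows that then $x(s)>B$ whenever $p(s)>0$. So for every $k\ge0$, the vector $x+kp$ is also aligned with $p$, and $(x+kp)\wedge B=x\wedge B$.

**Definition 5.1.** Let $B\ge\max(2,|Y|)$. A function $f$ is *$B$-regular* if for every $z\in\{0,\dots,B\}^I$ there is an integer $A\in[1,B]$ with the following property. For every nonzero $p\in\mathbb N^I$ with $|p|\le(dA)^d$, there is an integer $N\in[1,B]$ such that
$$f(x+Np)=f(x)$$
for all $x$ that satisfy $x\wedge B=z$ and are $(A,B)$-aligned with $p$.

The period $N$ may depend on $z$ and $p$. We cannot pass to a common multiple of all periods, since it might be exponential in $B$.

**Example 5.2.** A quantifier-free formula of length $\kappa$ is a Boolean combination of atoms $\ell(x)\ge b$ and $\ell(x)\equiv b\pmod m$. It defines a $2^\kappa$-regular predicate. Take $A=B=2^\kappa$, and let $N$ be the product of the moduli. Adding $Np$ preserves all congruences. It also preserves $\ell(x)\ge b$: either $\ell(p)=0$, or $|\ell(x)|>B$ and $\ell(x)$ moves away from $0$. Similarly, the function $x\bmod m$ is $m$-regular.

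**Theorem 5.3 (Regularity).** Every function computed by a protocol with $n$ states is $B$-regular for some $B=2^{2^{O(n\log n)}}$.

Fix such a protocol. We may assume that $n\ge2$ and $|Y|\le n$. Put
$$\lambda_0=2n,\qquad\lambda_{r+1}=\lambda_r^{20n^3},\qquad\lambda=\lambda_{n+1},\qquad B=\lambda^{2^n}.$$
Then $\lambda^4\le B=2^{2^{O(n\log n)}}$.

### 5.1 Separating small and large states

For $X\subseteq Q$, let the transitions act on $\mathbb N^X$ by ignoring all states outside $X$. Let $G(C,X)$ be the graph of the vectors reachable from $C|_X$ in this way, with edges labelled by transitions.

Every execution from $C$ projects to a path in $G(C,X)$. Conversely, a path of length $k$ from $C|_X$ *lifts* to an execution from $C$, provided that $C(q)\ge2k$ for all $q\notin X$. The next lemma uses the technique of Rackoff [13], in the manner of Leroux [11].

**Lemma 5.4.** For every configuration $C$ there are a configuration $E$ with $C\to^*E$ and a set $X\subseteq Q$ such that, with $r=|X|$:

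1. $G(E,X)$ is strongly connected and all entries of its nodes are below $\lambda_r$, so it has at most $\lambda_r^n$ nodes;
2. $E(q)\ge\lambda_{r+1}/2$ for all $q\notin X$;
3. $|E(q)-C(q)|\le\lambda$ for all $q$.

Moreover, if $E$ is $y$-stable, then so is $E+D$ for every multiset $D$ that vanishes on $X$.

*Proof.* Start with $X=Q$, and maintain the invariant that every state outside $X$ holds at least $\lambda_{|X|+1}$ agents.

Let $r=|X|$, and suppose that the current graph has a node whose entry at some state $q$ is at least $\lambda_r$. Take a shortest path to a node with such an entry. Its length is at most $\lambda_r^n$, so it lifts. The states outside $X$ keep at least $\lambda_{r+1}-2\lambda_r^n\ge\lambda_r$ agents. Removing $q$ from $X$ therefore restores the invariant.

After at most $n$ rounds, all entries of all nodes are below $\lambda_r$. Lift a shortest path to a bottom strongly connected component, and call the result $E$. This gives (1) and (2). We have made at most $(n+1)\lambda_n^n\le\lambda/2$ steps, which gives (3).

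Finally, let $E$ be $y$-stable, and suppose that $E+D$ reaches a configuration populating $q$. If $q\notin X$, then $E$ already populates $q$. If $q\in X$, then some node of $G(E,X)$ populates $q$, and a shortest path to that node lifts to an execution from $E$. In both cases $o(q)=y$. ∎

### 5.2 From finite to infinite progressions

The states outside $X$ are large but finite, so we will only be able to pump a bounded number of times. The following lemma shows that this is enough.

**Lemma 5.5.** Let $g\colon\mathbb N\to Y$. Suppose that for every $k$ there is $N(k)\in[1,A]$ with $g(k+jN(k))=g(k)$ for all $0\le j\le A^2$. Then the same equality holds for all $j\ge0$.

*Proof.* Fix $k$, write $N=N(k)$, and use induction on $j>A^2$. Let $m=k+jN$ and $N'=N(m)$. Let $k'=m-NN'=k+(j-N')N$, so that $g(k')=g(k)$ by induction. With $N''=N(k')$ we have
$$k'+(NN')\,N''=m+\big(N(N''-1)\big)\,N' .$$
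Both $NN'$ and $N(N''-1)$ are at most $A^2$. So $g$ takes at this point both the value $g(k')$ and the value $g(m)$. Hence $g(m)=g(k)$. ∎

### 5.3 Proof of the Regularity Theorem

**The numbers $A$ and $N$.** Fix $z\in\{0,\dots,B\}^I$, and apply Lemma 5.4 to $z$ to obtain $E$, $X$ and $r$. Write
$$G=G(E,X),\qquad U=Q\setminus X,\qquad\Lambda=\lambda_r^n,\qquad A=(2n\Lambda)^n\le\lambda_r^{2n^2}\le\lambda .$$
If $z(s)=B$, then $E(s)\ge B-\lambda\geq\lambda_r$, and so $s\in U$.

For a path $\gamma$ in $G$, let $\Delta(\gamma)\in\mathbb Z^Q$ be the total effect of its transitions. The effect of a simple cycle vanishes on $X$ and has entries in $[-2\Lambda,2\Lambda]$. For $S\subseteq U$, define
$$\Gamma_S=\{-\Delta(\gamma)|_U:\gamma\text{ a simple cycle of }G\}\cup\{e_q:q\in S\}.$$

Fix $p\neq0$ with $|p|\le(dA)^d\le\lambda_r^{3n^3}$. Call $S$ *useful* if case 1 of Fact 2.1 holds for $\Gamma_S$ and $p|_U$, and fix a corresponding factor $N_S\le A$. Let $N$ be the product of the $N_S$ over all useful $S$. Then $N\le A^{2^n}\le B$.

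**An execution from $x$.** Let $x$ be $(A,B)$-aligned with $p$, with $x\wedge B=z$. Both $p$ and $x-z$ populate only states $s$ with $z(s)=B$, so they vanish on $X$.

From $x$ we reach $E_x=E+x-z$. Let $\theta$ be a closed path in $G$ from $E|_X$ that visits every node and has length at most $\Lambda^2$. It lifts to an execution from $E_x$ to $E_x+\Delta(\theta)$.

Continue to an $f(x)$-stable configuration, and apply Lemma 5.4 once more. We obtain an $f(x)$-stable configuration $F$ and a set $X'$. The entries of $F$ on $X'$ are below $\lambda$, and adding agents outside $X'$ keeps $F$ stable. Put $S=U\setminus X'$.

**The set $S$ is useful.** The execution from $E_x$ to $F$ projects to a path in $G$. This path decomposes into simple cycles $\gamma$ and one simple path $\sigma$. On the states of $U$ we therefore have
$$x=\sum_\gamma\big(-\Delta(\gamma)\big)+\sum_{q\in S}F(q)e_q+\varepsilon,\qquad\varepsilon=\sum_{q\in U\setminus S}F(q)e_q-(E-z)-\Delta(\sigma).$$
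The entries of $\varepsilon$ lie in $[-3\lambda,3\lambda]$.

Suppose that case 2 of Fact 2.1 holds, with a form $\ell$, which we extend by zero on $X$. Then $\ell(x)\ge-3nA\lambda\ge-B$. But $-\ell(p)>0$, so alignment gives $\ell(x)<-B$. This is a contradiction.

**Pumping.** Since $S$ is useful, there are at most $n$ simple cycles $\gamma_i$, integers $0\le\mu_i\le A|p|$, and a multiset $D$ over $S$ such that
$$N_S\,p+\sum_i\mu_i\Delta(\gamma_i)=D .$$
Let $j\le A^2$. Insert $j\mu_i$ copies of each $\gamma_i$ into $\theta$, at a node of $\gamma_i$. The new closed path has length at most
$$\Lambda^2+nA^3|p|\Lambda\le2\lambda_r^{11n^3}\le\lambda_{r+1}/4 ,$$
so it lifts to an execution from $E_x+jN_Sp$. Thus
$$x+jN_Sp\ \to^*\ E_x+jN_Sp\ \to^*\ E_x+\Delta(\theta)+jD\ \to^*\ F+jD .$$
The last configuration is $f(x)$-stable. Hence $f(x+jN_Sp)=f(x)$ for all $j\le A^2$.

The same argument applies to every $x+kp$, possibly with a different useful set. So Lemma 5.5 applies to $g(k)=f(x+kp)$. Since $N_S$ divides $N$, we get $f(x+Np)=f(x)$. ∎

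## 6 Upper Bounds for Robust Protocols

**Theorem 6.1.** Every $B$-regular function in $d$ variables has a robust protocol with $(dB)^{O(d^4)}$ states.

We construct a base protocol and a reader, and check the two conditions of the Snapshot Theorem. The base protocol lets agents exchange fractions of their inputs, while each agent always carries total weight one. It also counts the agents of each kind modulo a period, in many replicas.

We use the parameters
$$P=(dB)^d,\qquad M=2(BP)^d,\qquad V=\{v\in\mathbb N^I:1\le|v|\le M\},\qquad R=dMB,$$
$$J=R|V|+dM,\qquad T=PB(2J+2),\qquad L=J+d(T+M)P .$$
We have $M=(dB)^{O(d^2)}$, and $|V|$, $R$, $J$, $T$ and $L$ are all at most $(dB)^{O(d^3)}$.

### 6.1 The base protocol

**States.** A state is a pair $(v,\rho)$. The *bag* $v\in V$ stands for the fractional input $v/|v|$. The *tally* $\rho\in\mathbb Z_{|v|}^R$ has one entry for each of $R$ *replicas*, and must be of the form
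$$\rho=(e_1+\dots+e_a)+t\,e_r\qquad(0\le a\le R,\ \ 1\le r\le R,\ \ t\in\mathbb Z_{|v|}).$$
We call $(a,r,t)$ a *representation* of $\rho$. There are at most $|V|(R+1)RM$ states, and a tally has at most one entry outside $\{0,1\}$.

An agent is *clean* if all entries of its tally equal $1$. Agents with bags of size one are always clean. We identify the input state $s$ with the state whose bag is $e_s$.

**Transitions.**

- *Resize.* During any interaction, a clean agent with bag $m\,e_s$ may change its bag to $m'e_s$, for any $1\le m'\le M$. It stays clean.
- *Exchange.* Two clean agents with bags of equal size may replace them by two bags of that size with the same sum. They stay clean.
- *Transfer.* Two agents with equal bags may replace their tallies by two tallies with the same sum.

For a configuration $C$, let $c_C\in\mathbb N^V$ count the agents holding each bag. We turn such counts into an integer vector by rounding up, separately for each size of bag:
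$$\langle c\rangle=\sum_{m=1}^M\Big\lceil\frac1m\sum_{|v|=m}c(v)\,v\Big\rceil .$$
The map $c\mapsto\langle c\rangle$ is monotone, and $|\langle c\rangle|\ge|c|$.

**Example 6.2.** On input $(1,1)$, the two agents can resize their bags to $(2,0)$ and $(0,2)$, and then exchange so that both hold $(1,1)$. If one of them crashes, the other represents $(\tfrac12,\tfrac12)$. This is rounded up to $(1,1)$.

**Lemma 6.3.** Steps do not change $\langle c_C\rangle$. If $C$ is reachable from an input $x$, then $\langle c_C\rangle=x$. Moreover, for every bag $v$ and replica $r$, the $r$-th tally entries of the agents of $C$ with bag $v$ sum to $c_C(v)$ modulo $|v|$.

*Proof.* Exchange and Transfer preserve the sum of the bags of each size. Resize moves the integer vector $e_s$ from one ceiling to another. So $\langle c_C\rangle$ is invariant, and initially it equals $x$.

The sum of $\rho(r)-1$ over the agents with bag $v$ is initially $0$. Transfer preserves this sum, and the other transitions change only the bags of clean agents. ∎

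**Lemma 6.4.** Suppose that at least $R$ agents have bag $v$, and let $b\in\{0,R\}$. Using Transfer, they can reach a configuration in which $R$ of them, the *keepers*, have tallies with representations $(b,1,t_1),\dots,(b,R,t_R)$, and all others have tally $e_1+\dots+e_b$.

*Proof.* Fix a representation $(a,r,t)$ for each of these agents. While two agents have the same $r$ and nonzero $t$, let one pass its $t$ to the other. Afterwards we can choose $R$ distinct keepers such that keeper $r$ has a representation with index $r$, and all other agents have $t=0$.

Changing an agent's $a$ by one changes its tally by $\pm e_r$ for some $r$. Keeper $r$ can absorb the opposite change in its own $t$. If the agent is keeper $r$ itself, only its representation changes. In this way we set $a=b$ for all agents. ∎

### 6.2 The reader

The reader guesses an output $y$, a size $m\in[2,M]$, and distinct *selected* bags $v_1,\dots,v_s$ of size $m$, where $0\le s\le d$. It then reads a nonempty word with three parts.

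1. At most $L$ states whose bags are not selected, in nondecreasing order of bag size.
2. For $r=1,\dots,R$ in turn, states $(v_1,t_{1r}e_r),\dots,(v_s,t_{sr}e_r)$, with arbitrary $t_{ir}\in\mathbb Z_m$.
3. For each $i\le s$, exactly $T-R$ copies of $(v_i,0)$.

While reading the first part, it computes two vectors. The vector $u$ is the sum of the bags of size $m$. The vector $b$ is the result of applying $\langle\cdot\rangle$ to the bags of all other sizes. Since the bags arrive in order of size, one running sum suffices to compute $b$. For $c=(c_1,\dots,c_s)$ define
$$\Phi(c)=b+\Big\lceil\frac{u+c_1v_1+\dots+c_sv_s}{m}\Big\rceil .$$
This is the value of $\langle\cdot\rangle$ on the first part together with $c_i$ agents of bag $v_i$, for each $i$. Increasing $c_i$ by $m$ adds $v_i$ to $\Phi(c)$. The reader accepts only if two conditions hold.

- *Periodicity.* $f(\Phi(c)+v_i)=f(\Phi(c))$ for all $i\le s$ and all $c$ with entries at least $T$. For such $c$, the value $f(\Phi(c))$ then depends only on $c\bmod m$. We denote it by $\bar f(c\bmod m)$.
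- *Vote.* At least $dM$ replicas $r$ satisfy $\bar f(t_{1r},\dots,t_{sr})=y$.

On the last letter the reader enters an accepting state $h$ with $\mathrm{out}(h)=y$ and $\mathrm{bulk}(h)=\{(v_1,0),\dots,(v_s,0)\}$.

Periodicity and $\bar f$ depend only on $b$, $u$ and the guesses, so they are built into the transitions. A state of the reader stores the guesses, three vectors, the residues of the current replica, and a constant number of counters, including the depth. This amounts to $O(d^2)$ numbers bounded by $M$ and $O(d)$ numbers bounded by $(dB)^{O(d^3)}$. So the reader has $(dB)^{O(d^4)}$ states.

### 6.3 Soundness

**Lemma 6.5.** If $x\to^*C\ge W$ and $W$ is accepted with output $y$, then $y=f(x')$ for some $x'\le x$ with $|x'|\ge|W|$.

*Proof.* Call the agents of $C-W$ *missing*. Let $c_i$ be the number of agents of $W$ with bag $v_i$, and let $k_i$ be the number of missing agents with that bag. We have $c_i\ge T$, and the $r$-th tally entries of those $c_i$ agents sum to $t_{ir}$.

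Call replica $r$ *spoiled* if, for some $i$ with $k_i<m$, a missing agent with bag $v_i$ has its $r$-th tally entry outside $\{0,1\}$. Each agent spoils at most one replica, so fewer than $dM$ replicas are spoiled. By the Vote condition, some unspoiled $r$ has $\bar f(t_{1r},\dots,t_{sr})=y$.

For each $i$ there is $g_i\in[0,k_i]$ with $c_i+g_i\equiv t_{ir}\pmod m$. If $k_i\ge m$, this is clear. Otherwise, let $g_i$ be the number of missing agents with bag $v_i$ whose $r$-th entry is $0$. The other $k_i-g_i$ missing agents with this bag have entry $1$. So Lemma 6.3 gives
$$t_{ir}+(k_i-g_i)\equiv c_i+k_i\pmod m,$$
as required.

Let $c'$ be $c_W$ with $g_i$ added at each $v_i$, and put $x'=\langle c'\rangle=\Phi(c_1+g_1,\dots,c_s+g_s)$. Then $f(x')=y$. Since $c_W\le c'\le c_C$, we have $x'\le\langle c_C\rangle=x$ and $|x'|\ge|c'|\ge|W|$. ∎

### 6.4 Progress

**Lemma 6.6.** Every configuration $C$ with at least two agents can reach an accepted configuration.

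*Proof.* Let $\bar x=\langle c_C\rangle$, which no step changes. Let $z=\bar x\wedge B$, and take the number $A$ that Definition 5.1 provides for $z$.

Exchange can realize any redistribution of the contents of equally large bags among clean agents, by swapping two elements at a time. We use this twice below.

**Step 1: return to bags of size one.** Apply Lemma 6.4 with $b=R$ to every bag held by at least $R$ agents. Now at most $R|V|$ agents are not clean.

For each size $m'$, the clean agents with bags of that size redistribute their contents into as many bags of the form $m'e_s$ as possible. Fewer than $d$ other bags of that size remain. Resize all the bags $m'e_s$ of clean agents to size one.

Now at most $J$ agents have bags of size greater than one. We call them *leftover* agents. Let $w$ be the sum of all bags of size one.

**Step 2: form the selected bags.** Write $w=\sum_i\alpha_ip_i$ as in Fact 2.2, for the number $A$. Then $|p_i|\le(dA)^d\le P$. Order the terms so that $\alpha_i\ge T+M$ exactly for $i\le s$. Let $N_i\le B$ be the period that Definition 5.1 provides for $z$ and $p_i$. Put
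$$m=2\prod_{i\le s}N_i|p_i|\le M,\qquad v_i=\frac m{|p_i|}\,p_i,\qquad k_i=\Big\lfloor\frac{\alpha_i|p_i|}m\Big\rfloor\qquad(i\le s).$$
The $v_i$ are distinct bags of size $m$, and $v_i$ is an integer multiple of $N_ip_i$. The vector $w'=w-\sum_{i\le s}k_iv_i$ is a nonnegative combination of the $p_i$, and $|w'|\le d(T+M)P$.

A group of $m$ agents whose unit bags sum to $v_i$ can resize to size $m$ and then exchange until each of them holds $v_i$. Do this with $k_i$ groups, for each $i\le s$. Now at least $k_im\ge T$ agents hold $v_i$. At most $J+|w'|\le L$ agents hold bags that are not selected.

**Step 3: collect the tallies.** Apply Lemma 6.4 with $b=0$ to each selected bag, which is possible because $T\ge R$. The configuration now consists of a word of the form the reader expects, together with agents in bulk states.

**Step 4: check the two conditions.** Let $c_1,\dots,c_s\ge T$ be arbitrary. Then
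$$\Phi(c)=\sum_{i\le s}\frac{c_i}{|p_i|}\,p_i+w'+\varepsilon .$$
Here $\varepsilon\ge0$ accounts for the rounding and for the leftover agents whose bags are not selected. So $|\varepsilon|\le dM+J\le2J$.

Let $i\le s$, and let $\ell\in\mathcal L_A$ satisfy $\ell(p_i)>0$. By Fact 2.2, $\ell$ is nonnegative on all the $p_j$, and hence on $w'$. Therefore
$$\ell(\Phi(c))\ge T/P-2JB>B .$$
So $\Phi(c)$ is $(A,B)$-aligned with each of $p_1,\dots,p_s$.

In particular, every coordinate populated by one of $p_1,\dots,p_s$ exceeds $B$ in $\Phi(c)$. The other coordinates of $\Phi(c)$ do not depend on $c$. For the actual numbers of agents we have $\Phi(c)=\bar x$, so $\Phi(c)\wedge B=z$ for all $c$ under consideration.

By regularity, adding $N_ip_i$ to $\Phi(c)$ any number of times does not change the value of $f$. Hence $f(\Phi(c)+v_i)=f(\Phi(c))$, which is Periodicity. Finally, $R\ge dM|Y|$, so some $y$ satisfies Vote. ∎

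### 6.5 Proofs of the main results

Lemmas 6.5 and 6.6 are the two hypotheses of Theorem 4.2. The base protocol and the reader have $(dB)^{O(d^4)}$ states, so Theorem 6.1 follows.

For Theorem 1.1, Theorem 5.3 lets us take $B=2^{2^{O(n\log n)}}$. Since $d\le n$, we obtain $2^{2^{O(n\log n)}}$ states. For Theorem 1.2, Example 5.2 lets us take $B=2^\kappa$, and we obtain $2^{O(\kappa d^4)}$ states. The same example gives the last row of Table 1. The lower bounds were proved in Section 3. ∎

## 7 Related Models and Approaches

**Crash failures.** Replicating a computation and taking a vote goes back to Delporte-Gallet et al. [9], and is used for modulo predicates in [7, 12]. The observation that all residues become admissible after sufficiently many crashes also appears in [7]. We apply it to each bag separately, while agents keep entering and leaving bags. The modulo protocol of [7] stores the values of all replicas in every agent. In ours, an agent holds at most one nontrivial value, and the reader scans the replicas one by one. Spreading a value over several agents is familiar from averaging protocols for majority [2].

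**Observation and pruning.** The Pruning Theorem of [10] concerns reachability in observation protocols, and preserves the first and last visits to each state. We take from it the decomposition into trajectories, and we too select witnesses by their times. We do not invoke that theorem, because our base states change by two-way interactions and our witnesses must be simultaneous. The purpose of Theorem 4.5 resembles that of atomic snapshots in shared memory [1], where processes have identities and persistent registers.

**State complexity.** Without crashes, polynomially many states suffice for quantifier-free formulas [5]. Theorem 1.2 shows that robustness costs exactly one exponential in this setting. Czerner, Esparza and Leroux [8] and Leroux [11] bound the thresholds $x\ge k$ that small protocols can decide, by pumping agents into stable configurations. Section 5 builds on their method, and in particular on the use of bottom components and cycles in [11]. For our purpose it has to bound the periods of an arbitrary function in all directions.

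## 8 Conclusion

We have shown that the cost of robustness is doubly exponential in the number of states of a protocol, and singly exponential in the length of a quantifier-free formula. Both results come from one construction, whose size is polynomial in the regularity parameter when the number of variables is fixed. It is small because pruning lets agents rely on observations that they no longer remember.

Two questions remain. The first is the factor $\log n$ in Theorem 1.1. It arises only in Theorem 5.3, so a bound of $2^{2^{O(n)}}$ there would remove it. The second is speed. Our protocols rely on fairness to find an accepted configuration, and we prove no useful bound on their convergence time.

## A Appendix for Section 6

In [7], every unordered pair of states has exactly one outcome. Our upper bounds also hold in that model.

**Proposition A.1.** If $f$ has a robust protocol with $s$ states, then it has one with $O(s^3)$ states in which every unordered pair of states has exactly one outcome.

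*Proof.* Number the outcomes of each unordered pair from $1$ to $s^2$, padding the list with the outcome that changes nothing. Give each agent a counter in $\{0,\dots,2s^2+1\}$, initially $0$. Two agents with counters $a\le b$ interact as follows.

- If $a=b$, both counters advance by one, cyclically. If they become $0$, the pair also takes a fixed step along a shortest path to a bottom component of the configuration graph for two agents. If it is already in such a component, it stays where it is.
- If $a=0$ and $b=2j>0$, the pair takes its $j$-th outcome, and both counters become $0$.
- Otherwise, both counters become $0$.

Forgetting the counters maps executions to executions of the original protocol. By fairness, it suffices to show that after the last crash we can always reach a configuration whose image is stable. That configuration is then stable itself, and its output is allowed by the robustness of the original protocol.

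With one survivor there is nothing to show. With two, the counters become equal, and the first rule leads to a bottom component. By robustness, this component consists of stable configurations.

With at least three survivors, first bring all counters to $0$, by letting pairs interact until both of their counters are $0$. Now let $\alpha,\beta,\gamma$ be distinct agents. To apply the $j$-th outcome to $\alpha$ and $\beta$, let $\alpha$ meet $\gamma$ exactly $2j$ times, and then let it meet $\beta$. Three further meetings, of $\alpha$ with $\beta$, then $\gamma$, then $\beta$, return all counters to $0$ and change nothing else. So every execution of the original protocol can be simulated, including one that reaches a stable configuration. ∎
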